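\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Tr}{\operatorname{Tr}}
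\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}

\begin{document}

\title[Twisted K-theoretic invariants and graph spaces]
{Twisted K-theoretic Gromov-Witten invariants via graph spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tonita's theorem on the expansions at roots of unity
of the twisted K-theoretic $J$-function. After Kawasaki's formula, the only
tool is $\C^*$-localization on a graph space with a cyclic symmetry. No quantum
Riemann-Roch theorem is used, and the untwisted case, due to Givental and
Tonita, is not assumed. The argument removes the restriction to Euler classes
and applies also to the permutation-equivariant theory.
\end{abstract}
\maketitle

\section{Introduction}

The K-theoretic Gromov-Witten invariants of Givental and Lee (\cite{GL},
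\cite{Lee}) are Euler characteristics of sheaves on moduli spaces of stable
maps to a projective manifold $X$. In genus zero they are collected in the
$J$-function, whose coefficients are rational functions with poles at roots of
unity. Givental and Tonita \cite{GT} described its expansion at each root of
unity in terms of the ``fake'' theory, which ignores the orbifold structure of
the moduli spaces. Tonita \cite[Theorem 4.6]{T} extended this description to
invariants twisted by a multiplicative class of an index bundle. The purpose of
this paper is to give a simpler proof of his theorem.

The proofs in \cite{GT} and \cite{T} have two steps. The first uses Kawasaki's
formula to write the expansion at a primitive $k$-th root of unity as a sum of
integrals over \emph{stems}, which are stable maps with a symmetry of order
$k$. The second evaluates these integrals as twisted cohomological invariants
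of $X\times B\Z_k$ and compares the result with the fake theory. It requires
the quantum Riemann-Roch theorems of Coates and Givental (\cite{CG},
\cite{C1}), the Gromov-Witten theory of $B\Z_k$ \cite{JK}, Tseng's orbifold
quantum Riemann-Roch theorem \cite{Ts}, and its extensions to kappa classes and
nodal classes \cite{T2}. Givental's later quantum Adams-Riemann-Roch theorem
\cite{G11} relates the twisted and untwisted permutation-equivariant theories
directly. To obtain the expansions at roots of unity from it one still needs
the untwisted description (\cite{G9}, \cite{G10}), which rests on the same
twisted theory of $X\times B\Z_k$.

We keep the first step, with a proof, and replace the second. The theorem says
that a certain series belongs to a lattice which is its own dual, so it is
enough to show that some pairings have no pole. We realize these pairings as
$\C^*$-equivariant integrals over compact spaces of maps to $X\times\PP^1$. The
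integrand agrees with Kawasaki's integrand over $0\in\PP^1$, and with the
$k$-th Adams operation of the fake integrand over $\infty$. It exists because
of the identity
\[
1-v=\cO_0-v\,\cO_\infty,\qquad v=T_0^\vee\PP^1,
\]
in the equivariant K-theory of $\PP^1$. The stem integrals are never evaluated.
The ratio of the two integrands is computed only for constant maps to $X$,
where a geometric series produces the operators in the theorem. The results we
quote are the virtual Kawasaki formula, the virtual localization formula and
the basic properties of virtual classes.

Cancellation of poles on graph spaces is an idea of Givental (\cite{G96},
\cite{GL}), and Coates \cite{C2} used graph spaces to study the Lagrangian
cone. For quiver varieties, Koroteev and Smirnov \cite{KS} proved a
cancellation of poles at roots of unity by steepest descent, and Bai and Lee
\cite{BL} studied quasimaps with a cyclic symmetry of $\PP^1$. The new
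ingredient here is the integrand of Proposition \ref{hybrid}.

Section \ref{sec:k} fixes notation, Section \ref{sec:tw} states the theorem,
and Section \ref{sec:proof} proves it. In Section \ref{sec:perm} we obtain the
permutation-equivariant versions, Theorems 6.2 and 6.3 of \cite{T}.

\section{K-theoretic Gromov-Witten theory}\label{sec:k}

Let $X_{0,n+1,d}$ be the moduli stack of genus zero stable maps of degree $d$
to a complex projective manifold $X$, with marked points $x_0,\dots,x_n$,
evaluation maps $ev_i$ and cotangent lines $L_i$. We identify
$K^0(X)\otimes\C$ with the even cohomology of $X$, and in cohomological
formulas a bundle stands for its Chern character. The Adams operation $\psi^l$,
$l\neq0$, multiplies $H^{2j}$ by $l^j$. In particular it is $\C$-linear and
$\psi^{-1}V=V^\vee$.

The ground ring $\Lambda$ is a $\C$-algebra, complete for a multiplicative
filtration by ideals $\Lambda_1\supset\Lambda_2\supset\cdots$ with
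$\Lambda/\Lambda_1=\C$. The ideal $\Lambda_1$ contains the Novikov monomials
$Q^d$, $d\ne0$, and parameters $s_1,s_2,\dots$; both families tend to zero. We
assume that the $\psi^k$, $k\geq1$, act on $\Lambda$ by filtered $\C$-algebra
endomorphisms, with $\psi^1=\mathrm{id}$, $\psi^k\psi^l=\psi^{kl}$ and
\begin{equation}\label{adams}
\psi^kQ^d=Q^{kd},\qquad \psi^ks_l=k\,s_{kl}.
\end{equation}
An example is $\C[[Q,s_1,s_2,\dots]]$, with further variables adjoined for the
inputs.

Let $\cK_+\subset\cK$ be the spaces of Laurent polynomials and of rational
functions in $q$, and $\cK^1_+\subset\cK^1$ those of power series and of
Laurent series in $q-1$. The coefficients lie in $K^0(X)\otimes\Lambda$, and
these notions are understood modulo each $\Lambda_m$. We call power series in
$q-1$ \emph{regular}, and write $[h]_+$ for the regular part of $h\in\cK^1$. We
put $q=e^z$ with $z$ of degree two, so $\psi^lq=q^l$. For $\ff\in\cK$ and a
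primitive $k$-th root of unity $\eta$, set
\[
\ff_\eta:=\ff(\eta^{-1}q^{1/k})\in\cK^1 .
\]

All our moduli spaces $M$ carry a family $\pi:C\to M$ of nodal curves with a
divisor $D$ of marked points, a map $f:C\to X$, and a fiberwise automorphism
$g$ of finite order preserving $f$ and $D$. Deformations of $(C,D,f)$ are
governed by
\[
\TT:=R\pi_*\bigl(f^*T_X-\Omega_\pi(D)^\vee\bigr),
\]
where the dual is derived. If $g$ acts on a bundle $V$, we write $V^{(\zeta)}$
for the eigenbundles and $\Tr V=\sum_\zeta\zeta\,V^{(\zeta)}$. The virtual
class $[M]$ is defined by the $g$-invariant part of the usual obstruction
theory. Let $\tau$ be the multiplicative class whose value on a line bundle
with first Chern class $x$ and eigenvalue $\zeta$ is
\[
\frac{x}{1-e^{-x}}\quad(\zeta=1),\qquad\qquad
\frac{1}{1-\zeta^{-1}e^{-x}}\quad(\zeta\neq1).
\]
The virtual Kawasaki formula (\cite{Ka}, \cite{To}, \cite{T1}) reads
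\begin{equation}\label{KRR}
\chi\bigl(X_{0,n,d},\cO^{vir}\otimes V\bigr)=\int_{[IX_{0,n,d}]}\tau(\TT)\Tr V,
\end{equation}
where the inertia stack $IX_{0,n,d}$ parametrizes stable maps with an
automorphism $g$.

\section{Twisted K-theoretic Gromov-Witten invariants}\label{sec:tw}

Fix a virtual algebraic vector bundle $E$ on $X$ and put
\[
\EE:=R\pi_*f^*E,\qquad c(V):=\exp\Bigl(\sum_{l\geq1}s_l\,\psi^lV^\vee\Bigr).
\]
Let $\{\Phi_\mu\}$ be a basis of $K^0(X)\otimes\C$, and $\{\Phi^\mu\}$ its dual
for the pairing $\chi(X,\Phi\otimes\Phi'\otimes c(E))$. An \emph{input} will
always have coefficients in $\Lambda_1$. The twisted $J$-function of an input
$\bt\in\cK_+$ is
\[
\cJ^{tw}(\bt)=1-q+\bt+\sum_{n,d,\mu}\frac{Q^d}{n!}\,\Phi^\mu\,
\chi\Bigl(X_{0,n+1,d},\ \cO^{vir}\,c(\EE)\,
\frac{ev_0^*\Phi_\mu}{1-qL_0}\prod_{i=1}^n\bt(L_i)\Bigr),
\]
where the coefficients of $\bt(L_i)$ are pulled back by $ev_i$.

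We call $W:=\tau(\TT)\Tr c(\EE)$ the \emph{weight} of a family. Put
$W_X:=\Td(T_X)\,c(E)$ and
\[
\la\gamma\ra_M:=W_X^{-1}\,(ev_0)_*\bigl(W\gamma\cap[M]\bigr).
\]
The fake twisted $J$-function of an input $\bx\in\cK^1_+$ uses only $g=1$:
\[
J^{tw}_{fake}(\bx)=1-q+\bx+\sum_{n,d}\frac{Q^d}{n!}
\la\frac{\prod_{i=1}^n\bx(L_i)}{1-qL_0}\ra_{X_{0,n+1,d}} .
\]
Its regular part is $1-q+\bx$. Its range is denoted by
$\cL^{tw}_{fake}\subset\cK^1$, and by $\cL_{fake}$ when $E=0$.

\begin{definition}\label{Tk}
For $\ff\in\cL^{tw}_{fake}$, let $T(\ff)$ be the tangent space to
$\cL^{tw}_{fake}$ at $\ff$, and let $\cT_k(\ff)$ be the $\Lambda[[q-1]]$-span of
$\psi^kT(\ff)$.
\end{definition}

For a primitive $k$-th root of unity $\eta$ put $u=\eta^{-1}q^{1/k}$ and define
\begin{gather*}
R:=\exp\Bigl(\sum_{l\geq1}s_l\,\psi^lE^\vee\,\frac{q^l}{1-q^l}\Bigr),
\qquad R_\eta=R(u),\qquad R_k:=\psi^kR,\\
\nabla_\eta:=\lim_{\lambda\to1^-}\exp\sum_{i\geq1}\Bigl(
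\frac{\lambda^i\,\psi^iT_X^\vee}{i}\,\frac{u^i}{1-u^i}
-\frac{\lambda^{ik}\,\psi^{ik}T_X^\vee}{i}\,\frac{q^{ik}}{1-q^{ik}}\Bigr).
\end{gather*}
The limit is taken coefficientwise; it exists by Remark \ref{operators} below.

\begin{theorem}[{\cite[Theorem 4.6]{T}}]\label{main}
For every input $\bt$:
\begin{enumerate}
\item The poles of $\cJ^{tw}(\bt)$ in $\C^*$ are roots of unity.
\item $\cJ^{tw}_1(\bt)$ lies on $\cL^{tw}_{fake}$, and
$\cL^{tw}_{fake}=R\,\cL_{fake}$.
\item If $\eta$ is a primitive root of unity of order $k>1$, then
\[
\cJ^{tw}_\eta(\bt)\in\nabla_\eta\,R_\eta R_k^{-1}\,
\cT_k\bigl(\cJ^{tw}_1(0)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{T}, part (3) is stated for formal powers of the equivariant Euler
class. This is the case $s_l=\sigma\lambda^l/l$ of \eqref{adams}, where
$\psi^k\sigma=\sigma$ and $\psi^k\lambda=\lambda^k$. We shall see that $T(\ff)$
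is the image of $\cK^1_+$ under a matrix $S(q,Q)$, so Definition \ref{Tk} gives
the image of $\psi^k\circ S(q^k,Q^k)\circ\psi^{1/k}$ used there.

We have written out two factors, independent of $q$, which \cite{T} absorbs
into identifications of loop spaces. First, rescaling the twisted loop space by
$c(E)$ (see \cite[Remark 4.1]{T}) replaces $R$ throughout the theorem by
$c(E)R=\exp\sum s_l\psi^lE^\vee/(1-q^l)$, which gives the operators printed
there. Second, $\nabla_\eta$ is the operator $\Box_\eta\Box_k^{-1}$ of
\cite{T}, including the constant factor that is computed in
\cite[Remark 5.3]{T} and then omitted from the notation.
\end{remark}

\begin{remark}\label{operators}
The weight can be written as
\begin{equation}\label{logW}
W=\exp\sum_\zeta\bigl(A_\zeta\TT^{(\zeta)}+B_\zeta\EE^{(\zeta)}\bigr),
\qquad B_\zeta=\sum_{l\geq1}s_l\,\zeta^{-l}\psi^{-l}.
\end{equation}
Here $A_\zeta$ multiplies $H^{2j}$ by the $j$-th derivative at $x=0$ of the
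logarithm of the function defining $\tau$. For $\zeta\ne1$, the series for
$-\log(1-\lambda\zeta^{-1}e^{-x})$ shows that $A_\zeta$ is the limit of
$B_\zeta$ when $s_l=\lambda^l/l$ and $\lambda\to1^-$. The series
$\theta_m:=(q^{m/k}-1)/(1-q)$ is regular, and
\[
-\sum_{m=1}^{k-1}\eta^{ml}\,\psi^{-l}\theta_m
=\sum_{m=0}^{k-1}\frac{u^{-ml}-\eta^{ml}}{q^{-l}-1}
=\frac{u^l}{1-u^l}-\mathbf{1}_{k\mid l}\,\frac{k\,q^l}{1-q^l}.
\]
Hence
\begin{equation}\label{Delta}
\Delta:=\nabla_\eta R_\eta R_k^{-1}
=\exp\Bigl(-\sum_{m=1}^{k-1}
\bigl(A_{\eta^{-m}}(\theta_mT_X)+B_{\eta^{-m}}(\theta_mE)\bigr)\Bigr).
\end{equation}
In particular $\nabla_\eta$ exists, and $\Delta^{\pm1}$ are regular. For $k=1$
we have $\Delta=1$.
\end{remark}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

Suppose that a family is glued from two families $C_+,C_-$ at a node, with
cotangent lines $L_+,L_-$. Then
\begin{equation}\label{glue}
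\TT=\TT_++(\TT_--T_X)+L_+^\vee L_-^\vee,\qquad \EE=\EE_++(\EE_--E),
\end{equation}
and the virtual class of a space of glued maps is the Gysin pull-back, along
the diagonal of $X$, of the product of the virtual classes \cite{B}. The
normalization sequence which gives this is equivariant, so the same holds in
the presence of $g$, with one diagonal for each orbit of nodes.

Adams operations enter through the following standard computation (compare
\cite[Section 7]{GT}).

\begin{lemma}\label{ind}
Let $h$ be an automorphism of finite order of $V$. Let $\Ind V=V^{\oplus k}$,
where $g$ permutes the summands cyclically and $g^k=h$. Then
\[
\tau(\Ind V)=k^{-\operatorname{rk}V^{(1)}}\psi^k\tau(V),\qquad
\Tr c(\Ind V)=\psi^k\Tr c(V).
\]
If $M$ has virtual dimension $m$, then
$k^{\dim X-m}\,ev_*(\psi^k\gamma\cap[M])=\psi^k ev_*(\gamma\cap[M])$.
\end{lemma}

\begin{proof}
We may take $V$ to be a line bundle with eigenvalue $\xi$. Then $\Ind V$ has
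one copy of $V$ for each eigenvalue $\zeta$ with $\zeta^k=\xi$. The first
formula follows from $\prod_\zeta(1-\zeta^{-1}e^{-x})=1-\xi^{-1}e^{-kx}$. The
sum $\sum_\zeta\zeta^{-l}$ is $k\xi^{-l/k}$ if $k\mid l$ and zero otherwise,
which with \eqref{adams} gives the second. The third holds because $ev_*$
shifts complex degrees by $\dim X-m$.
\end{proof}

\subsection*{Stems}
This step follows \cite[Section 7]{GT} and \cite[Section 5]{T}. Let
$I^\eta_{n,d}$ be the part of $IX_{0,n+1,d}$ where $g$ acts on $L_0$ by $\eta$.
By \eqref{KRR},
\begin{equation}\label{poles}
\cJ^{tw}(\bt)=1-q+\bt+\sum_\eta P^\eta,\qquad
P^\eta(q)=\sum_{n,d}\frac{Q^d}{n!}
\la\frac{\prod_{i=1}^n\Tr\bt(L_i)}{1-q\eta L_0}\ra_{I^\eta_{n,d}},
\end{equation}
where $\eta$ runs over the roots of unity. The only pole of $P^\eta$ is
$q=\eta^{-1}$. This proves part (1).

Fix a primitive $k$-th root of unity $\eta$, allowing $k=1$. Call a node
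\emph{balanced} if the powers of $g$ which fix it act trivially on $L_+L_-$. A
\emph{stem} of type $\eta$ is a genus zero stable map with an automorphism $g$
of order $k$, all of whose nodes are balanced. Its marked points are two fixed
points $x_0,x_\infty$, with eigenvalues $\eta,\eta^{-1}$ on $L_0,L_\infty$, and
the free orbits of points $x_1,\dots,x_n$. Let $\cS^\eta_{n,d}$ be the stack of
stems whose quotient by $g$ has degree $d$. Thus $\cS^1_{n,d}=X_{0,n+2,d}$.

Taking the quotient defines $\rho:\cS^\eta_{n,d}\to X_{0,n+2,d}$, and
\begin{equation}\label{degree}
\rho_*[\cS^\eta_{n,d}]=k^{n-1}[X_{0,n+2,d}].
\end{equation}
Indeed, $\rho$ is a base change of the corresponding map between stacks of
curves, and the relative obstruction theories agree. That map is flat: locally
it raises to the $k$-th power the smoothing parameters of the $r$ nodes between
$x_0$ and $x_\infty$. So $[\cS^\eta_{n,d}]$ is the pull-back of
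$[X_{0,n+2,d}]$ \cite[Proposition 7.2]{BF}. A quotient curve has one cover,
with $k^{r+1}$ automorphisms and $k^n$ choices of the $x_i$. Counted with the
multiplicity $k^r$, this gives degree $k^{n-1}$.

For an input $\bx\in\cK^1_+$ and any $w\in\cK^1_+$ put
\[
\delta J^\eta_\bx(w):=w+\sum_{(n,d)\neq(0,0)}\frac{Q^{kd}}{n!\,k^n}
\la\frac{w(L_\infty^k)\prod_{i=1}^n\psi^k\bigl(\bx(L_i)\bigr)}
{1-q^{1/k}L_0}\ra_{\cS^\eta_{n,d}} .
\]
Note that $\delta J^1_\bx$ is the differential of $J^{tw}_{fake}$ at $\bx$.

\begin{proposition}\label{cut}
Let $\hat\bt\in\cK^1_+$ be the expansion of $\bt+\sum_{\xi\neq1}P^\xi$ at
$q=1$, and let $\hat\bt_0$ be its value for $\bt=0$. Then
$\cJ^{tw}_1(\bt)=J^{tw}_{fake}(\hat\bt)$. For $k>1$,
\[
\cJ^{tw}_\eta(\bt)=\delta J^\eta_{\hat\bt_0}(w),\qquad\text{where}\quad
w=\bigl(\cJ^{tw}(\bt)-P^\eta\bigr)_\eta\in\cK^1_+ .
\]
\end{proposition}

\begin{proof}
Consider a point of $I^\eta_{n,d}$. Its \emph{core} is the largest connected
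subcurve which contains $x_0$ and has only balanced nodes. The connected
components of the rest of the curve are its \emph{limbs}. Unbalanced nodes
cannot be smoothed equivariantly, so this decomposition persists in families.
Hence $P^\eta$ is a sum of integrals over spaces of cores, in which each orbit
of limbs is pushed forward to an insertion by means of \eqref{glue}.

A limb preserved by $g$, with its node as the point $x_0$, is a point of some
$I^\xi_{n',d'}$. The node contributes $1/(1-\Tr L_+\Tr L_-)$, where $L_+$
belongs to the core. By \eqref{poles}, the sum over all such limbs is the
insertion $P^\xi(\Tr L_+)$.

If $k=1$, then $g$ is the identity on the core. Each of its marked points other
than $x_0$ is either an original marked point or carries a limb with
$\xi\neq1$. The total insertion is $\hat\bt(L_i)$, which gives the first
formula.

Let $k>1$. On the component containing $x_0$, $g$ is a rotation of order $k$,
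with eigenvalue $\eta^{-1}$ at the other fixed point. If that point is a
balanced node, the same holds on the next component. Continuing, we obtain a
chain that ends at a smooth fixed point $x_\infty$ of the core. As all nodes of
the core are balanced, $g^k$ is the identity on it. All orbits other than
$x_0$, $x_\infty$ and the nodes of the chain are free. Thus the core, with
$x_\infty$ marked, is a stem.

The point $x_\infty$ may be an original marked point, may carry a limb with
$\xi\neq\eta$, or may be neither. In the last case marking it leaves the space
of cores unchanged, since a contracted component of the chain contains a free
orbit of special points and is stable without $x_\infty$. Marking it adds
$L_\infty^\vee$ to $\TT$, so this case contributes $1-\Tr L_\infty$. The three
cases add up to the value of $\cJ^{tw}(\bt)-P^\eta$ at
$q=\Tr L_\infty=\eta^{-1}L_\infty$, which is $w(L_\infty^k)$.

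The remaining limbs form free orbits, say $n$ of them, and carry no marked
points because $g$ fixes those. Ordering the orbits and choosing a point $x_i$
in each accounts for the factor $1/(n!\,k^n)$. An orbit is determined by the
limb at $x_i$ with its automorphism $g^k$, which has $\xi\ne1$. Its summands in
\eqref{glue} are obtained from those of this limb by applying $\Ind$. By Lemma
\ref{ind}, it contributes $\psi^k$ of the contribution of the limb. The total
insertion at $x_i$ is therefore $\psi^k(\hat\bt_0(L_i))$.
\end{proof}

\subsection*{Graph spaces}
Let $\C^*\times\Z_k$ act on $\PP^1$, fixing $0$ and $\infty$, so that
$v=T^\vee_0\PP^1$ has equivariant Chern character $q^{1/k}$ and $g$-eigenvalue
$\eta^{-1}$. Define $G_{n,d}$ in the same way as the stack of stems, but for
stable maps $(f,\varphi):C\to X\times\PP^1$ with $\varphi$ of degree one and
$\Z_k$-equivariant. The two fixed marked points are now called $a$ and $b$, and
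we require $\varphi(a)=0$, $\varphi(b)=\infty$. The stack $G_{n,d}$ is proper
and $\C^*$ acts on it. We have $R\pi_*\varphi^*T_{\PP^1}=v^{-1}+1+v$, and the
conditions at $a$ and $b$ remove $v^{-1}$ and $v$. So the virtual tangent
bundle is $\TT^{(1)}+1$.

A $\C^*$-fixed curve consists of a copy of $\PP^1$ on which $f$ is constant, a
stem of type $\eta$ attached at $0$, and a stem of type $\eta^{-1}$ attached at
$\infty$. Each stem is attached by its point $x_0$, and the points $x_\infty$
become $a$ and $b$. The fixed loci are thus
$F_{\alpha\beta}=\cS_\alpha\times_X\cS_\beta$, where $\alpha$ and $\beta$
record the degrees and marked orbits of the two stems. Either stem may be
absent; we then write $\emptyset$ and put $\cS_\emptyset=X$. The component
$\PP^1$ has $\TT=T_X-1$. By \eqref{glue}, the virtual normal bundle of
$F_{\alpha\beta}$ is the sum of the lines that smooth the attaching nodes.
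Their Chern classes satisfy $e^{-y_\alpha}=q^{1/k}L_0$ and
$e^{-y_\beta}=q^{-1/k}L_0$. With the convention $y_\emptyset=1$, the virtual
localization formula (\cite{GP}, \cite{CKL}) gives
\begin{equation}\label{loc}
\sum_{\alpha,\beta}\int_{[F_{\alpha\beta}]}\frac{\gamma}{y_\alpha y_\beta}
=\int_{[G_{n,d}]}\gamma\ \in\ \Lambda[[z]]
\end{equation}
for every $\gamma$ in the completed equivariant cohomology of $G_{n,d}$.

A bar will refer to the quotient family $\bar C=C/g$ with the trivial
automorphism. On a stem space or graph space of virtual dimension $m$ put
$W':=k^{-m}\psi^k\bar W$. Likewise put $W'_X:=k^{-\dim X}\psi^kW_X$. The line
that smooths an attaching node of $\bar C$ has Chern class $ky_\alpha$ or
$ky_\beta$. So \eqref{glue} gives
\begin{equation}\label{restr}
\begin{aligned}
W|_{F_{\alpha\beta}}&=W_X\,\omega_\alpha\,\omega_\beta,&\qquad
\omega_\alpha&:=\frac{W_\alpha}{W_X}\,\frac{y_\alpha}{1-e^{-y_\alpha}},\\
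W'|_{F_{\alpha\beta}}&=W'_X\,\omega'_\alpha\,\omega'_\beta,&
\omega'_\alpha&:=\frac{W'_\alpha}{W'_X}\,\frac{k\,y_\alpha}{1-e^{-k^2y_\alpha}}.
\end{aligned}
\end{equation}
Here $W_\alpha,W'_\alpha$ are the classes on $\cS_\alpha$, the same formulas
define $\omega_\beta,\omega'_\beta$, and $\omega_\emptyset=\omega'_\emptyset=1$.
The main point of the proof is that the two rows can be mixed.

\begin{proposition}\label{hybrid}
There are equivariant classes $Z$ on the spaces $G_{n,d}$ such that
\[
Z|_{F_{\alpha\beta}}=\Delta^{-1}\,W'_X\,\omega_\alpha\,\omega'_\beta
\qquad\text{for all }\alpha,\beta.
\]
\end{proposition}

\begin{proof}
For $k=1$ take $Z=W$. Let $k>1$. Call a system of equivariant classes on the
$G_{n,d}$ \emph{left} if its restriction to every $F_{\alpha\beta}$ is pulled
back from its restriction to $F_{\alpha\emptyset}=\cS_\alpha$. Define
\emph{right} classes symmetrically. Let $\VV=R\pi_*\cV$ be $\TT$ or $\EE$. We
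claim that for every $k$-th root of unity $\zeta$, the class
$\VV^{(\zeta)}-\bar\VV$ is the sum of a left class and a right class.

Put $\VV_0=R\pi_*(\cV\otimes\varphi^*\cO_0)$ and
$\VV_\infty=R\pi_*(\cV\otimes\varphi^*\cO_\infty)$, with derived pull-backs.
The class $\VV_0$ depends only on the open part $\varphi^{-1}(\PP^1-\infty)$ of
the curve. Over $F_{\alpha\beta}$ this part is pulled back from
$F_{\alpha\emptyset}$, so $\VV_0$ is left. Similarly $\VV_\infty$ is right. The
isomorphism $\cO(-0)\cong v\otimes\cO(-\infty)$ gives $1-v=\cO_0-v\cO_\infty$,
and therefore $(1-v)\VV=\VV_0-v\VV_\infty$. Now take the trace of $g^j$ for
$0<j<k$. The trace of $v$ is $v_j=\eta^{-j}q^{1/k}$, and $1-v_j$ is invertible
in $\C[[z]]$. Hence
\begin{equation}\label{split}
\VV^{(\zeta)}-\VV^{(1)}
=\frac1k\sum_{j=1}^{k-1}(\zeta^{-j}-1)\Tr_{g^j}\VV
=\frac1k\sum_{j=1}^{k-1}\frac{\zeta^{-j}-1}{1-v_j}
\bigl(\Tr_{g^j}\VV_0-v_j\Tr_{g^j}\VV_\infty\bigr),
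\end{equation}
which has the required form.

It remains to compare $\VV^{(1)}$ with $\bar\VV$. Let $p:C\to\bar C$ be the
quotient map. By the projection formula, $\bar\VV=(R\pi_*p^*\bar\cV)^{(1)}$.
Thus $\EE^{(1)}=\bar\EE$. The map $p^*\Omega_{\bar\pi}(\bar D)\to\Omega_\pi(D)$
is an isomorphism on the free orbits, where $p$ is \'etale. It is also an
isomorphism at $a$ and $b$, where $d\log(t^k)=k\,d\log t$ for a local
coordinate $t$. Its cone is therefore supported at the fixed nodes, and is the
direct sum of a complex supported over $0$ and a complex supported over
$\infty$. Dualizing, pushing forward and taking invariants, we write
$\TT^{(1)}-\bar\TT$ as a left class plus a right class. This proves the claim.

The virtual dimension of $G_{n,d}$ is $\operatorname{rk}\bar\TT+1$. So by Lemma
\ref{ind}, $kW'$ is the result of replacing every $\VV^{(\zeta)}$ in
\eqref{logW} by $\bar\VV$. The operators $A_\zeta$ and $B_\zeta$ preserve left
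classes and right classes. The claim thus gives $W/W'=UU'$, where $U'$ is right
and $U$ is the left class obtained by substituting the left parts of the
$\VV^{(\zeta)}-\bar\VV$ into \eqref{logW}. Restrict this equality to
$F_{\alpha\emptyset}$ and divide by its restriction to
$F_{\emptyset\emptyset}$. By \eqref{restr} we get
$U_\alpha=U_\emptyset\,\omega_\alpha/\omega'_\alpha$, and so
\[
(UW')|_{F_{\alpha\beta}}=U_\emptyset\,W'_X\,\omega_\alpha\,\omega'_\beta .
\]

Finally we compute $U_\emptyset$ on $G_{0,0}=X$. Here the curve is $\PP^1$ and
has no nodes, and $\TT_0=T_X-1$, $\EE_0=E$ with trivial actions. For
$\zeta=\eta^{-m}$, $0\le m<k$, the left part of \eqref{split} is $\VV_0$ times
\[
\frac1k\sum_{j=0}^{k-1}\frac{\eta^{mj}-1}{1-\eta^{-j}q^{1/k}}
=\frac{q^{m/k}-1}{1-q}=\theta_m .
\]
By \eqref{Delta}, $U_\emptyset=\kappa\,\Delta^{-1}$, where the unit
$\kappa\in\C[[z]]$ comes from the summand $-1$ of $\TT_0$. Take
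$Z=\kappa^{-1}UW'$.
\end{proof}

\begin{proposition}\label{lattice}
Let $\ff=J^{tw}_{fake}(\bx)$. Then $\delta J^\eta_\bx(w)\in\Delta\,\cT_k(\ff)$
for all $w\in\cK^1_+$.
\end{proposition}

\begin{proof}
Put $S_\mu:=\delta J^1_\bx(\Phi_\mu)\in T(\ff)$ and
$(h,h')_k:=\int_XW'_X\,h(q)\,h'(q^{-1})$. Apply \eqref{loc} to
\[
\sum_{n,d}\frac{Q^{kd}}{n!\,k^n}\int_{[G_{n,d}]}
Z\;w(L_a^k)\;ev_b^*(\psi^k\Phi_\nu)\prod_{i=1}^n\psi^k\bigl(\bx(L_i)\bigr).
\]
The sums over $\alpha$ and $\beta$ separate. The sum over $\alpha$, with the
factor $\omega_\alpha/y_\alpha$, is $\delta J^\eta_\bx(w)$ by definition; the
term $w$ comes from $\alpha=\emptyset$, where $L_a^k=q$. For
$\beta\ne\emptyset$ we have
\[
\frac{\omega'_\beta}{y_\beta}
=k\,\frac{W'_\beta}{W'_X}\,\psi^k\Bigl(\frac{1}{1-q^{-1}\bar L_0}\Bigr).
\]
This class and the insertions are pulled back by $\rho$. The factor $k$ and the
degree in \eqref{degree} cancel the factor $k^{-n}$ belonging to $\beta$. By
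the last formula of Lemma \ref{ind}, the sum over $\beta$ is
$(\psi^kS_\nu)(q^{-1})$. We conclude that
\begin{equation}\label{regular}
\bigl(\Delta^{-1}\delta J^\eta_\bx(w),\ \psi^kS_\nu\bigr)_k
\quad\text{is regular.}
\end{equation}

The case $k=1$ shows that the matrix $(S_\mu,S_\nu)_1$ is regular. Modulo
$\Lambda_1$ we have $S_\mu\equiv\Phi_\mu$ and this is the matrix of the
Poincar\'e pairing, so its inverse is regular too. The same then holds for
$(\psi^kS_\mu,\psi^kS_\nu)_k=\psi^k(S_\mu,S_\nu)_1$. The $\psi^kS_\mu$ form a
basis of $\cK^1$ over the scalar Laurent series, because they do so modulo
$\Lambda_1$. Therefore
\begin{equation}\label{dual}
h\in\sum_\mu\Lambda[[q-1]]\,\psi^kS_\mu
\iff (h,\psi^kS_\nu)_k\ \text{is regular for all }\nu.
\end{equation}
Now \eqref{regular} proves the proposition.
\end{proof}

Propositions \ref{cut} and \ref{lattice}, with $\bx=\hat\bt_0$, prove part (3)
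and the first assertion of part (2).

For $k=1$, \eqref{regular} and \eqref{dual} show that $T(\ff)$ lies in the
$\Lambda[[q-1]]$-span of the $S_\mu$. The two spaces are equal. Indeed, if $h$
is in the span, then $h-\delta J^1_\bx([h]_+)$ is in the span and has no regular
part, so it vanishes modulo every $\Lambda_m$ by induction. Thus \eqref{dual}
is a criterion for tangency. We use it to prove the remaining assertion, which
is the fake K-theoretic form of the genus zero theorem of \cite{CG}. As in that
paper, we differentiate in the twisting parameters.

\begin{proposition}\label{cone}
$\cL^{tw}_{fake}=R\,\cL_{fake}$.
\end{proposition}

\begin{proof}
Adjoin a polynomial variable $\epsilon$ and twist by $c^\epsilon$. Write
$J_\epsilon$ for the resulting fake $J$-function. Take $k=1$ and consider the
graph spaces without the marked point $a$. Their virtual tangent bundle is
$\TT+1+v^{-1}$. Apply localization to the integrals of
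\[
W\,\Td(v^{-1})\;ev_b^*\Phi_\nu\prod_{i=1}^n\bx(L_i),
\]
summed with coefficients $Q^d/n!$. Over $\infty$ we get $S_\nu(q^{-1})$ as
before. Over $0$ a fixed curve has no special point, or one marked point, or a
stable map attached at a node. In the last two cases $v^{-1}$ is a normal
direction and gives a factor $1/(1-q)$. So the three cases add up to
$J_\epsilon(\bx)/(1-q)$.

Now insert also the equivariant class
\[
\Theta=\sum_{l\geq1}s_l\,\frac{1-q}{1-q^{-l}}\,\psi^{-l}\EE_0,
\qquad \EE_0=R\pi_*(f^*E\otimes\varphi^*\cO_0),
\]
whose coefficients are regular. On a fixed locus the normalization sequence
gives $\EE_0=(1-q)(\EE_\alpha-E)+E$. Here $\EE_\alpha$ belongs to the stable
map attached at $0$, and equals $E$ if there is none. Hence $\Theta$ restricts
to $(1-q)\bigl(\log c(\EE_\alpha-E)-\log R\bigr)$, and the contribution of $0$
becomes
\[
\partial_\epsilon J_\epsilon(\bx)-(\log R)\,J_\epsilon(\bx).
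\]
By \eqref{dual}, this vector is tangent to the range of $J_\epsilon$ at
$J_\epsilon(\bx)$.

By successive approximation, the map
$\bx\mapsto[R^{-\epsilon}J_\epsilon(\bx)]_+-(1-q)$ is a bijection on inputs.
Let $\bx(\epsilon)$ be the preimage of an input $\mathbf y$ independent of
$\epsilon$, and put $h(\epsilon)=R^{-\epsilon}J_\epsilon(\bx(\epsilon))$. By
the tangency just proved,
$dh/d\epsilon=R^{-\epsilon}\delta J^1_{\bx(\epsilon)}(w)$ for some regular $w$.
The regular part of $dh/d\epsilon$ is zero, and
$R^{-\epsilon}\delta J^1_{\bx(\epsilon)}$ is the identity modulo $\Lambda_1$,
so $w=0$. Thus $h(1)=h(0)$, that is,
$J^{tw}_{fake}(\bx(1))=R\,J_0(\mathbf y)$. The range of $J_0$ is $\cL_{fake}$,
and $\bx(1)$ runs over all inputs as $\mathbf y$ does.
\end{proof}

Theorem \ref{main} is now proved.

\section{The permutation-equivariant theory}\label{sec:perm}

Givental's permutation-equivariant theory (see \cite{G10}) replaces
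$\frac1{n!}\chi(X_{0,n+1,d},\cdot)$ by $\chi([X_{0,n+1,d}/S_n],\cdot)$. In
Kawasaki's formula $g$ may then permute $x_1,\dots,x_n$, and an $r$-cycle
through $x_i$ contributes $\psi^r\Tr_{g^r}\bt(L_i)$. For a bundle this is the
trace of a cyclic permutation on its $r$-th tensor power; the action of
$\psi^r$ on $\Lambda$ is part of the definition. Denote the twisted
$J$-function by $\cJ^{tw}_{S_\infty}$ and its range by $\cL^{tw}_{S_\infty}$.
As in \cite{G10}, assume that $\psi^k\Lambda_m\subset\Lambda_{m+1}$ for $k>1$
and $m\geq1$.

\begin{theorem}[{\cite[Theorem 6.2]{T}}]\label{perm}
An element $\ff\in\cK$ congruent to $1-q$ modulo $\Lambda_1$ lies on
$\cL^{tw}_{S_\infty}$ if and only if:
\begin{enumerate}
\item its poles in $\C^*$ are roots of unity;
\item $\ff_1\in\cL^{tw}_{fake}$;
\item $\ff_\eta\in\nabla_\eta R_\eta R_k^{-1}\,\cT_k(\ff_1)$ for every
primitive root of unity $\eta$ of order $k>1$.
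\end{enumerate}
\end{theorem}

\begin{proof}
Only the last paragraph of the proof of Proposition \ref{cut} changes. The
limbs in a free orbit may now carry marked points. An $r$-cycle of $g^k$ on one
limb gives a $kr$-cycle of $g$, so the orbit still contributes $\psi^k$ of the
contribution of one limb. The core may also contain a free orbit of marked
points, which contributes $\psi^k(\bt(L_i))$. Thus $\hat\bt_0$ is replaced by
$\hat\bt$, and Proposition \ref{lattice} shows that the conditions are
necessary.

Conversely, let $\ff$ satisfy the conditions. Let $\ff'$ be the value of
$\cJ^{tw}_{S_\infty}$ whose partial fraction decomposition has the same Laurent
polynomial part. Suppose that $\ff\equiv\ff'$ modulo $\Lambda_m$, as is true
for $m=1$, and work modulo $\Lambda_{m+1}$. Each polar term of $J^{tw}_{fake}$
contains a Novikov variable or at least two inputs, so $\ff-\ff'$ has no pole
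at $q=1$. For $k>1$ the vectors $\psi^kS_\mu$ attached to $\ff_1$ and $\ff'_1$
agree, so $(\ff-\ff')_\eta=\sum_\mu c_\mu\,\Delta\,\psi^kS_\mu$ with regular
$c_\mu$. The $c_\mu$ vanish modulo $\Lambda_m$, and $\Delta\,\psi^kS_\mu$ is
regular modulo $\Lambda_1$. So there is no pole at $\eta^{-1}$ either. Hence
$\ff\equiv\ff'$ modulo $\Lambda_{m+1}$, and $\ff=\ff'$ by induction.
\end{proof}

The same induction shows that the conditions of Theorem \ref{main}
characterize the range of $\cJ^{tw}$; in that case the vectors $\psi^kS_\mu$ do
not depend on $\ff$.

\begin{corollary}[{\cite[Theorem 6.3]{T}}]
Let $\cL_{S_\infty}$ be the range of the untwisted permutation-equivariant
$J$-function. Then $\cL^{tw}_{S_\infty}=R\,\cL_{S_\infty}$.
\end{corollary}

\begin{proof}
The poles of $R^{\pm1}$ are roots of unity, and $(R\ff)_\eta=R_\eta\ff_\eta$.
By Proposition \ref{cone}, multiplication by $R$ takes $\cL_{fake}$ and its
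tangent spaces to $\cL^{tw}_{fake}$ and its tangent spaces. So it multiplies
the spaces $\cT_k$ by $R_k$. Therefore $\ff$ satisfies the conditions of
Theorem \ref{perm} for $E=0$ exactly when $R\ff$ satisfies them for $E$.
\end{proof}

\end{document}
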